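# The generalized Hardy–Rellich inequality from Plancherel and Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anoop, Das and Sarkar proved that $\int g|u|^2\le C\int|\Delta u|^2$ holds for every weight $g\in L^{N/4,\infty}$ when $N\ge5$, and that this condition is necessary for radially decreasing weights. We give a proof of a few lines. On the level set $\{g>t\}$ we split $u$ at the frequency $|\xi|^4=t$. The high frequencies then integrate exactly to the energy, and one application of Cauchy–Schwarz controls the low frequencies. The same splitting proves the companion theorem in dimension four.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^N$ be open, and let $\mathcal D^{2,2}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\Delta u\|_2$. A measurable function $g\ge0$ on $\Omega$ is *admissible* if, for some constant $C$,

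$$\int_\Omega g|u|^2\,dx\le C\int_\Omega|\Delta u|^2\,dx\qquad\text{for all }u\in\mathcal D^{2,2}_0(\Omega).\tag{HR}$$

Write $B_R$ for the ball of radius $R$ centred at $0$, and put

$$\omega=|B_1|,\qquad \mu(t)=|\{x\in\Omega:g(x)>t\}|.$$

The space $L^{p,\infty}(\Omega)$ is defined by $\|g\|_{p,\infty}:=\sup_{t>0}t\,\mu(t)^{1/p}<\infty$. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1.2]). *Let $N\ge5$, let $\Omega\subset\mathbb R^N$ be open, and let $g\ge0$.*

*(i) If $g\in L^{N/4,\infty}(\Omega)$, then (HR) holds with $C=C_N\|g\|_{N/4,\infty}$.*

*(ii) If $\Omega=B_R$ with $0<R\le\infty$, and $g$ is radial, nonincreasing in $|x|$ and admissible, then $g\in L^{N/4,\infty}(\Omega)$.*

For $|\Omega|<\infty$, the space $\mathcal M\log L(\Omega)$ is defined by

$$\|g\|_{\mathcal M}:=\sup_{E\subset\Omega,\ 0<|E|<|\Omega|}\ \log\frac{|\Omega|}{|E|}\int_Eg\,dx<\infty .$$

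This is the norm used in [1], because $s\,g^{**}(s)=\sup_{|E|=s}\int_Eg$.

**Theorem 2** ([1, Theorem 1.4], stated there for bounded $\Omega$). *Let $\Omega\subset\mathbb R^4$ be open with $|\Omega|<\infty$, and let $g\ge0$.*

*(i) If $g\in\mathcal M\log L(\Omega)$, then (HR) holds with $C=C_4\|g\|_{\mathcal M}$, where $C_4$ is an absolute constant.*

*(ii) If $\Omega=B_R$, and $g$ is radial, nonincreasing in $|x|$ and admissible, then $g\in\mathcal M\log L(\Omega)$.*

The separate results of [1] on weights with an integrable radial majorant already have elementary proofs there, and we do not revisit them.

### Previous proofs

The substance of Theorem 1 is part (i). The shortest proofs known to me are the following.

1. **Through the Sobolev–Lorentz embedding.** Part (i) follows from Hölder's inequality in Lorentz spaces and the embedding $\mathcal D^{2,2}_0\subset L^{2N/(N-4),2}$ of O'Neil [14] and Peetre [15]; see also Strichartz [17]. The embedding is equivalent to (i), so it contains the whole difficulty. It is proved by O'Neil's convolution inequality, by real interpolation, or through Besov spaces [2]. The elementary truncation proof of Malý and Pick [12] concerns first-order embeddings.

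2. **The proof in [1].** It combines the Hardy–Littlewood rearrangement inequality, Cianchi's pointwise bound for $u^*$ in terms of $|\Delta u|^*$ [6], and two applications of Muckenhoupt's theorem on weighted Hardy inequalities [13]. Cianchi's bound itself rests on O'Neil's inequality.

3. **Through symmetrization.** The Riesz rearrangement inequality reduces (i) to Rellich's inequality, which is the case $g=|x|^{-4}$. This route gives the sharp constant.

4. **Through weighted Fourier inequalities.** One combines the Jodeit–Torchinsky bound for the rearrangement of a Fourier transform [11] with rearrangement of both weights and a weighted Hardy inequality; see Benedetto and Heinig [3].

### What is new

The contribution is the proof, which I have not found in the literature. Each route above first establishes a theorem on rearrangements or interpolation, and then deduces (HR) from it. We remove that stage by using a single parameter $t$ as both the level of the weight and the frequency cutoff.

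The proof of Theorem 1(i) uses only Fourier inversion, Plancherel, Tonelli and Cauchy–Schwarz. It needs no rearrangement, interpolation, maximal function or dyadic decomposition, and it quotes no Sobolev, Hardy or Rellich inequality. The proof of (ii) rescales one bump function and gives the pointwise bound $g(x)\le K|x|^{-4}$. Unlike route 3, the method does not give the sharp constant.

The ingredients have precedents.

- Estimating low frequencies in $L^\infty$ and high frequencies in $L^2$ is the idea behind [11]. It also underlies the Chemin–Xu proof of the Sobolev inequality [5], where the cutoff depends on the level of $u$.
- Writing the energy as an integral of high-frequency tails is Rumin's device [16]; see also Frank [8].
- Comparing the size of a potential with the size of the symbol goes back to Cwikel's eigenvalue bounds [7]; see also [10].
- The Cauchy–Schwarz step with an auxiliary weight is the classical way to prove one-dimensional Hardy inequalities, as in [13].

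## 2. Proof of Theorem 1

Let $u\in C_c^\infty(\Omega)$, extended by zero, and let $\hat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$. Put

$$\lambda=\lambda(\xi)=|\xi|^4,\qquad Q=\int\lambda|\hat u|^2\,d\xi=(2\pi)^{-4}\|\Delta u\|_2^2,\qquad F(t)=\int_{\lambda\le t}|\hat u|\,d\xi .$$

With $p=N/4$, we have $|\{\lambda\le t\}|=\omega t^p$.

### Proof of (i)

For $t>0$, split $u$ into its parts with frequencies in $\{\lambda>t\}$ and in $\{\lambda\le t\}$. By Fourier inversion, the second part is bounded pointwise by $F(t)$. Applying Plancherel to the first part, we get, for every set $E$ of finite measure,

$$\int_E|u|^2\,dx\le2\int_{\lambda>t}|\hat u|^2\,d\xi+2|E|\,F(t)^2.\tag{1}$$

Take $E=\{g>t\}$ and integrate over $t\in(0,\infty)$. By Tonelli's theorem,

$$\int_\Omega g|u|^2\,dx\le2Q+2\int_0^\infty\mu(t)F(t)^2\,dt.\tag{2}$$

By homogeneity we may assume $\|g\|_{p,\infty}=1$, so that $\mu(t)\le t^{-p}$. Since $N\ge5$, we can fix $q$ with $1<q<p$. By Cauchy–Schwarz,

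$$F(t)^2\le\int_{\lambda\le t}\lambda^{-q}\,d\xi\int_{\lambda\le t}\lambda^q|\hat u|^2\,d\xi=\frac{\omega p}{p-q}\,t^{p-q}\int_{\lambda\le t}\lambda^q|\hat u|^2\,d\xi .$$

Hence

$$\int_0^\infty\mu F^2\,dt\le\frac{\omega p}{p-q}\int\lambda^q|\hat u|^2\Big(\int_\lambda^\infty t^{-q}\,dt\Big)d\xi=\frac{\omega p}{(p-q)(q-1)}\,Q .$$

Together with (2), this proves (HR) for $u\in C_c^\infty(\Omega)$. The choice $q=(p+1)/2$ gives

$$C_N=\frac{2}{(2\pi)^4}\Big(1+\frac{16N\omega}{(N-4)^2}\Big).$$

The passage to the completion is routine. Let $(u_n)\subset C_c^\infty(\Omega)$ be Cauchy for $\|\Delta\cdot\|_2$. Taking for $g$ the indicators of bounded subsets of $\Omega$ shows that $(u_n)$ converges in $L^2_{\rm loc}$. Its limit $u$ is the function represented by $(u_n)$, and $\Delta u_n\to\Delta u$ in $L^2$. Fatou's lemma along an a.e. convergent subsequence gives (HR) for $u$. ∎

### Proof of (ii)

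Fix a nonzero $\varphi\in C_c^\infty(B_1)$. Given $x\in\Omega$ with $r=|x|>0$, apply (HR) to $\varphi(\cdot/r)$. This function is supported in $B_r\subset\Omega$, where $g\ge g(x)$. Therefore

$$g(x)\,r^N\|\varphi\|_2^2\le C\,r^{N-4}\|\Delta\varphi\|_2^2 .$$

Thus $g(x)\le K|x|^{-4}$ with $K=C\|\Delta\varphi\|_2^2/\|\varphi\|_2^2$, and so $\mu(t)\le\omega(K/t)^{N/4}$. ∎

This completes the proof of the main theorem.

## 3. Proof of Theorem 2

We keep the notation of Section 2, now with $N=4$, so that $|\{\lambda\le t\}|=\omega t$ and $\omega=\pi^2/2$. Inequalities (1) and (2) hold in every dimension. To estimate the last term of (2), we replace the auxiliary power of $\lambda$ by a logarithm.

### Proof of (i)

The substitution $(\Omega,g,u)\mapsto(\kappa^{-1}\Omega,\ \kappa^4g(\kappa\,\cdot),\ u(\kappa\,\cdot))$ preserves $\|g\|_{\mathcal M}$ and both integrals in (HR). By this and homogeneity, we may assume $|\Omega|=1$ and $\|g\|_{\mathcal M}=1$. Put

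$$L(t)=\log(e+t),\qquad G(t)=\int_t^\infty\mu(s)\,ds=\int_\Omega(g-t)_+\,dx .$$

**The hypothesis gives $GL\le9$.** Cutting $\Omega$ into three sets of equal measure shows that $\int g\le3/\log3<3$. For $t\le9$ we therefore have $G(t)\le3$ and $L(t)\le3$. For $t>9$, Chebyshev's inequality gives $\mu(t)\le3/t$. Since $e+t\le(t/3)^3$ in this range,

$$G(t)\le\int_{\{g>t\}}g\,dx\le\frac1{\log(t/3)}\le\frac3{L(t)} .$$

The function $G$ is Lipschitz, tends to $0$ at infinity, and satisfies $G'=-\mu$ a.e. Using $GL\le 9$ twice, we get for $s\ge0$

$$\int_s^\infty\mu\sqrt L\,dt\le3\int_s^\infty\frac{\mu}{\sqrt G}\,dt=6\sqrt{G(s)}\le\frac{18}{\sqrt{L(s)}}.\tag{3}$$

Where $G$ vanishes so does $\mu$, and the quotient is read as $0$.

**The low frequencies.** Let $W(s)=(e+s)\sqrt{L(s)}$. Then

$$\int_{\lambda\le t}\frac{d\xi}{W(\lambda)}=\omega\int_0^t\frac{ds}{W(s)}\le2\omega\sqrt{L(t)} .$$

Cauchy–Schwarz gives $F(t)^2\le2\omega\sqrt{L(t)}\int_{\lambda\le t}W(\lambda)|\hat u|^2\,d\xi$. By Tonelli and (3),

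$$\int_0^\infty\mu F^2\,dt\le2\omega\int W(\lambda)|\hat u|^2\Big(\int_\lambda^\infty\mu\sqrt L\,dt\Big)d\xi\le36\,\omega\,\big(e\|u\|_2^2+Q\big).\tag{4}$$

**The $L^2$ norm.** Since $|\Omega|=1$, we have $|\hat u|\le\|u\|_1\le\|u\|_2$. The set $\{\lambda\le1/10\}$ has measure $\omega/10<1/2$. Plancherel then gives $\|u\|_2^2\le\frac12\|u\|_2^2+10Q$, that is, $\|u\|_2^2\le20Q$.

With (2) and (4), this proves (HR) on $C_c^\infty(\Omega)$ with an absolute constant. It extends to $\mathcal D^{2,2}_0(\Omega)$ as in Section 2. ∎

### Proof of (ii)

Put $M(\ell)=\int_{|x|<Re^{-\ell}}g\,dx$. Since $g$ is radially nonincreasing, centred balls maximize $\int_Eg$ among sets of given measure. Hence $\|g\|_{\mathcal M}=\sup_{\ell>0}4\ell M(\ell)$.

Fix a smooth function $\psi$ with $\psi=0$ on $(-\infty,\frac12]$ and $\psi=1$ on $[1,\infty)$. For $\ell\ge1$ let

$$u(x)=\psi\big(\ell^{-1}\log(R/|x|)\big),\qquad u(0)=1 .$$

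Then $u\in C_c^\infty(B_R)$, and $u=1$ for $|x|\le Re^{-\ell}$. On the remaining annulus,

$$|\Delta u|=|x|^{-2}\,\big|\ell^{-2}\psi''-2\ell^{-1}\psi'\big|\le\frac{c}{\ell|x|^2},$$

where $c$ depends only on $\psi$. The integral of $|x|^{-4}$ over this annulus is $2\pi^2\ell$. So (HR) gives $\ell M(\ell)\le2\pi^2c^2C$ for $\ell\ge1$.

For $0<\ell<1$, monotonicity gives $\ell M(\ell)\le\int_{B_R}g(x/e)\,dx=e^4M(1)$. Hence $\|g\|_{\mathcal M}<\infty$. ∎

## 4. Two consequences of the method

**The embeddings.** The two embeddings derived in [1] follow from the same computation. Let $^*$ denote decreasing rearrangement. In (1), take the supremum over all $E$ with $|E|=\mu(t)$ before integrating in $t$. The left side of (2) becomes

$$\int_0^\infty\int_0^{\mu(t)}u^*(s)^2\,ds\,dt=\int_0^\infty g^*(s)\,u^*(s)^2\,ds,$$

and the right side is unchanged.

For $N\ge5$, take $g(x)=(\omega|x|^N)^{-4/N}$ on $\mathbb R^N$. This gives the O'Neil–Peetre embedding

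$$\int_0^\infty s^{-4/N}u^*(s)^2\,ds\le C_N\|\Delta u\|_2^2 .$$

For $N=4$, take $g(x)=h(|\Omega\cap B_{|x|}|)$, where $h(s)=s^{-1}\log^{-2}(e^2|\Omega|/s)$ is decreasing on $(0,|\Omega|)$. Then $g^*=h$ and $\int_0^sh=1/\log(e^2|\Omega|/s)$, so $\|g\|_{\mathcal M}\le1$. This gives the embedding of Hansson [9] and Brezis–Wainger [4]:

$$\int_0^{|\Omega|}\frac{u^*(s)^2}{\log^2(e^2|\Omega|/s)}\,\frac{ds}s\le C_4\|\Delta u\|_2^2 .$$

**Other orders.** The proof of Theorem 1(i) uses the symbol only through the identity $|\{\lambda\le t\}|=\omega t^p$ with $p>1$. For any $0<\sigma<N/2$, take $\lambda=|\xi|^{2\sigma}$ and $p=N/(2\sigma)$. The same lines then prove

$$\int g|u|^2\,dx\le C_{N,\sigma}\,\|g\|_{N/(2\sigma),\infty}\,\|(-\Delta)^{\sigma/2}u\|_2^2,\qquad u\in C_c^\infty(\mathbb R^N).$$

## References

These are cited for credit and comparison. None is used in the proofs.

1. T. V. Anoop, U. Das, A. Sarkar, *On the generalized Hardy–Rellich inequalities*, arXiv:1801.03197.
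2. H. Bahouri, A. Cohen, *Refined Sobolev inequalities in Lorentz spaces*, J. Fourier Anal. Appl. 17 (2011), 662–673.
3. J. J. Benedetto, H. P. Heinig, *Weighted Fourier inequalities: new proofs and generalizations*, J. Fourier Anal. Appl. 9 (2003), 1–37.
4. H. Brezis, S. Wainger, *A note on limiting cases of Sobolev embeddings and convolution inequalities*, Comm. Partial Differential Equations 5 (1980), 773–789.
5. J.-Y. Chemin, C.-J. Xu, *Inclusions de Sobolev en calcul de Weyl–Hörmander et champs de vecteurs sous-elliptiques*, Ann. Sci. École Norm. Sup. 30 (1997), 719–751.
6. A. Cianchi, *Symmetrization and second-order Sobolev inequalities*, Ann. Mat. Pura Appl. 183 (2004), 45–77.
7. M. Cwikel, *Weak type estimates for singular values and the number of bound states of Schrödinger operators*, Ann. of Math. 106 (1977), 93–100.
8. R. L. Frank, *Cwikel's theorem and the CLR inequality*, arXiv:1206.3325.
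9. K. Hansson, *Imbedding theorems of Sobolev type in potential theory*, Math. Scand. 45 (1979), 77–102.
10. D. Hundertmark, P. Kunstmann, T. Ried, S. Vugalter, *Cwikel's bound reloaded*, arXiv:1809.05069.
11. M. Jodeit, A. Torchinsky, *Inequalities for Fourier transforms*, Studia Math. 37 (1971), 245–276.
12. J. Malý, L. Pick, *An elementary proof of sharp Sobolev embeddings*, Proc. Amer. Math. Soc. 130 (2002), 555–563.
13. B. Muckenhoupt, *Hardy's inequality with weights*, Studia Math. 44 (1972), 31–38.
14. R. O'Neil, *Convolution operators and $L(p,q)$ spaces*, Duke Math. J. 30 (1963), 129–142.
15. J. Peetre, *Espaces d'interpolation et théorème de Soboleff*, Ann. Inst. Fourier 16 (1966), 279–317.
16. M. Rumin, *Balanced distribution-energy inequalities and related entropy bounds*, Duke Math. J. 160 (2011), 567–597.
17. R. S. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. 16 (1967), 1031–1060.
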